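\documentclass[11pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\down}{{\downarrow}}
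\newcommand{\w}{\widehat}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Finite Colimits and Homomorphism Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz (1967) proved that a finite graph can be recovered from the numbers of homomorphisms into it. Reggio (2021) extended this to separable objects of finite type in a category with a proper factorisation system and a suitable dense, finitely cocomplete subcategory of test objects.

We show that neither the factorisation system nor separability is needed. For ind-objects of finite type, pushouts alone suffice, and so do coequalisers alone or a proper factorisation system alone; finite limits do not. The positive results follow from a necessary and sufficient condition for a pointed form of Lov\'asz' theorem. We also determine which counting functions occur. In any locally finitely presentable category, counting morphisms from finitely presentable objects gives a bijection between the isomorphism classes of objects of finite type and the multiplicative, reflection positive functions.
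\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Lov\'asz~\cite{Lovasz1967}, the isomorphism type of a finite graph $G$ is encoded in the function $K\mapsto|\hom(K,G)|$ on finite graphs. This raises two questions in any category: whether such a counting function determines the object, and which functions arise in this way.

The first question has mostly been studied in \emph{locally finite} categories, those whose hom-sets are finite. Positive answers were given by Pultr~\cite{Pultr}, Isbell~\cite{Isbell}, Dawar, Jakl and Reggio~\cite{DJR}, Fujino and Matsumoto~\cite{FM}, and Ceres, Costoya and Viruel~\cite{CCV}. Each of them assumes some way of factoring morphisms through quotients. Reggio~\cite[Theorem~5.10]{Reggio} went beyond local finiteness. He considers a category with a proper factorisation system, and a dense subcategory $\C$ of test objects closed under finite colimits and factorisations. His theorem applies to the objects that are $\C$-separable and receive finitely many morphisms from each test object. The second question was treated for weighted graphs by Freedman, Lov\'asz and Schrijver~\cite{FLS}, and for a class of locally finite categories by Lov\'asz and Schrijver~\cite{LS}; see~\cite{vDdB} for recent work on graphs.

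Our first aim is to free Reggio's theorem of its auxiliary hypotheses. We give a necessary and sufficient condition for the counting functions of \emph{pointed} objects of finite type to be linearly independent (Theorem~\ref{t:criterion}). It holds as soon as $\C$ has pushouts, or coequalisers, or a proper factorisation system (Theorem~\ref{t:main}). Consequently, Reggio's theorem remains true without the factorisation system, the closure under factorisations and the separability assumption. With no finiteness assumption either, we can still say exactly when two objects have the same counting function (Theorem~\ref{t:arbitrary}). In a locally finitely presentable category, finitely presentable test objects suffice, where~\cite{Reggio} uses all finitely generated ones.

Our second aim is to turn this uniqueness theorem into a classification. For every small category $\C$ with finite colimits, we prove that the counting functions of ind-objects of finite type are precisely the multiplicative, reflection positive functions on $\C$ (Theorem~\ref{t:realisation}). No other assumption on $\C$ is made. This characterises, for instance, the numbers of homomorphisms into a finite group, the numbers of points over a finite ring, and the numbers of homomorphisms from a profinite group to finite groups.

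The paper is organised as follows. Section~\ref{s:prelim} fixes the terminology. The criterion is proved in Section~\ref{s:pointed} and applied in Sections~\ref{s:counting} and~\ref{s:beyond}. Section~\ref{s:realisation} contains the classification of counting functions. In Section~\ref{s:examples} we give applications, along with counterexamples to several natural weakenings of our hypotheses. In particular, there is a locally finite category with finite limits in which Lov\'asz' theorem fails. Two technical arguments are deferred to the appendices.

\section{Preliminaries and Basic Notions}\label{s:prelim}

We refer to~\cite{AR} for accessible and locally presentable categories. Throughout, $\C$ is a small category. Smallness is a matter of convention, since a large category becomes small in a larger universe.

The ind-completion $\ind(\C)$ is the category of those presheaves on $\C$ that are filtered colimits of representables, and we regard $\C$ as a full subcategory of it. The following standard facts hold for every $a\in\ind(\C)$.
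\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The category $\C\down a$ is filtered, and $a$ is the colimit of its projection to $\ind(\C)$.
\item\label{I2} Any cocone with vertex $a$ on a finite diagram in $\C$ factors through a cocone with vertex in $\C$.
\item\label{I3} A morphism $a\to b$ is monic (respectively, invertible) if and only if $\hom(c,a)\to\hom(c,b)$ is injective (respectively, bijective) for all $c\in\C$.
\end{enumerate}
If $\C$ has finite colimits, $\ind(\C)$ consists of the presheaves sending finite colimits to limits. Every finitely accessible category $\A$ is equivalent to $\ind(\A_\fp)$, where $\A_\fp$ is the subcategory of finitely presentable objects. If $\A$ is locally finitely presentable, $\A_\fp$ is closed under finite colimits. We shall also use the fact that a cofiltered limit of non-empty finite sets is non-empty.

\begin{definition}
An object $a\in\ind(\C)$ is of \emph{finite type} if $\hom(c,a)$ is finite for all $c\in\C$. Its \emph{counting function} is $h_a(c)\coloneqq|\hom(c,a)|$, for $c\in\C$.
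\end{definition}

Following~\cite{Reggio}, we call a locally finite category $\C$ \emph{right-combinatorial} if $h_a=h_b$ implies $a\cong b$ for all $a,b\in\C$, and \emph{left-combinatorial} if $\C^\op$ is right-combinatorial. A \emph{proper factorisation system} is an orthogonal factorisation system $(\Q,\M)$ in which $\Q$ consists of epimorphisms, called \emph{quotients}, and $\M$ of monomorphisms. This notion is self-dual.

\section{Pointed Objects}\label{s:pointed}

In this section we compare objects by means of their kernels (Section~\ref{s:kernels}) and deduce the criterion on which our uniqueness results rest (Section~\ref{s:criterion}).

\subsection{Kernels}\label{s:kernels}
Let $c\in\C$. A \emph{$c$-pointed object} is a morphism $x\colon c\to a$ with $a\in\ind(\C)$ of finite type. A morphism from $x$ to $x'\colon c\to a'$ is an arrow $\alpha\colon a\to a'$ such that $\alpha x=x'$; we call it a monomorphism if $\alpha$ is monic. The counting function of $x$ is defined on the arrows $f\colon c\to d$ of $\C$ by
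\[
h_x(f)\coloneqq|\{y\colon d\to a\mid yf=x\}|.
\]
For all arrows $f\colon c\to d$ and $g\colon d\to e$ in $\C$, we have
\begin{equation}\label{eq:sum}
h_a(d)=\sum_{x\colon c\to a}h_x(f)\qquad\text{and}\qquad h_x(gf)=\sum_{y\,:\,yf=x}h_y(g).
\end{equation}

The \emph{kernel} of $x$ is the set $\ker x$ of all pairs $(u,v)$ of parallel arrows of $\C$ with codomain $c$ such that $xu=xv$. By~\ref{I2}, $(u,v)\in\ker x$ if and only if $h_x(f)>0$ for some $f$ with $fu=fv$. Hence $h_x$ determines $\ker x$.

\begin{lemma}\label{l:monos}
If there are monomorphisms in both directions between two objects of finite type, then they are isomorphisms.
\end{lemma}
\begin{proof}
Injections in both directions between two finite sets are bijections, so~\ref{I3} applies.
\end{proof}

The next lemma is a variant of the compactness argument in~\cite[Theorem~5.10]{Reggio}, with kernels in place of embeddings.

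\begin{lemma}\label{l:compact}
Let $x\colon c\to a$ and $x_j\colon c\to a_j$ be pointed objects, with $j$ ranging over a finite set. Suppose that there is no monomorphism from $x$ to any $x_j$. Then there is a factorisation $x=yf$, with $f\colon c\to d$ in $\C$, such that all the sets
\[
W_j(f,y)\coloneqq\{z\colon d\to a_j\mid zf=x_j \text{ and } \ker z=\ker y\}
\]
are empty.
\end{lemma}
\begin{proof}
The factorisations $(f,y)$ of $x$ form the coslice $I$ of $\C\down a$ under $x$. A coslice of a filtered category is filtered and its projection is final. So, by~\ref{I1}, $a$ is the colimit of the objects $d$ indexed by $I$. Since $\ker(zu)$ depends only on $\ker z$ and $u$, precomposition makes $W_j$ a functor from $I^\op$ to finite sets.

Suppose that $W_j$ has only non-empty values. An element of its limit yields an arrow $\alpha\colon a\to a_j$ with $\alpha y\in W_j(f,y)$ for all $(f,y)\in I$. In particular, $\alpha x=x_j$. Let $s,t\colon e\to a$ satisfy $\alpha s=\alpha t$, where $e\in\C$. By~\ref{I2}, we can write $s=yu$ and $t=yv$ for some $(f,y)\in I$. Then $(u,v)\in\ker(\alpha y)=\ker y$, and so $s=t$. Thus $\alpha$ is monic, a contradiction.

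Therefore each $W_j$ is empty at some object of $I$, and hence at every object that receives an arrow from it. As $I$ is filtered, the statement follows.
\end{proof}

\subsection{A criterion for linear independence}\label{s:criterion}
Fix a class $\K$ of objects of finite type. A \emph{sample} is a finite set $X$ of $c$-pointed objects with codomains in $\K$, for some $c\in\C$. Each arrow $f$ of $\C$ with domain $c$ defines a function
\[
\w f\colon X\to\R,\qquad x\mapsto h_x(f).
\]
We write $V(X)$ for the linear subspace of $\R^X$ spanned by these functions.

Condition~(2) below is a numerical substitute for pushouts, and condition~(3) is one for coequalisers.

\begin{theorem}\label{t:criterion}
For any $\C$ and $\K$, the following statements are equivalent:
\begin{enumerate}
\item For all $c\in\C$, the counting functions of pairwise non-isomorphic $c$-pointed objects with codomains in $\K$ are linearly independent over~$\R$.
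\item For every sample $X$, the space $V(X)$ is closed under pointwise products.
\item For every sample $X$, the space $V(X)$ contains each function whose value at $x$ depends only on $\ker x$.
\end{enumerate}
If they hold, the counting functions of pairwise non-isomorphic objects of $\K$ are linearly independent.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Consider the matrix $(h_x(f))$ with one row for each isomorphism class in $X$. Its rows are independent, so its columns span. Hence $V(X)$ consists of all functions that are constant on isomorphism classes.

$(2)\Rightarrow(3)$. Since $\w{\id}=1$, the space $V(X)$ is a unital subalgebra of $\R^X$. It therefore contains every function that is constant on the classes of points it fails to separate. Two such points have the same counting function, and thus the same kernel.

$(3)\Rightarrow(1)$. Suppose that $\sum_{j=1}^n\lambda_jh_{x_j}=0$, where $n\geq1$, all $\lambda_j$ are non-zero, and the $x_j\colon c\to a_j$ are pairwise non-isomorphic. By Lemma~\ref{l:monos}, the existence of a monomorphism defines a partial order on the $x_j$. We may assume that $x_1$ is maximal. Let $x_1=yf$, with $f\colon c\to d$, be the factorisation given by Lemma~\ref{l:compact} for the family $x_2,\dots,x_n$. Put
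\[
Y_j\coloneqq\{z\colon d\to a_j\mid zf=x_j\},\qquad Y\coloneqq Y_1\cup\dots\cup Y_n.
\]
Let $\chi\colon Y\to\{0,1\}$ be the indicator function of $\{z\mid\ker z=\ker y\}$. It vanishes on $Y_j$ for $j\neq1$, and $\chi(y)=1$. By~(3), we can write $\chi=\sum_ir_i\,\w{g_i}$. Equation~\eqref{eq:sum} then gives
\[
0\neq\lambda_1\sum_{z\in Y_1}\chi(z)=\sum_j\lambda_j\sum_{z\in Y_j}\chi(z)=\sum_ir_i\sum_j\lambda_jh_{x_j}(g_if)=0,
\]
a contradiction.

For the last assertion, suppose that $\sum_j\lambda_jh_{a_j}=0$ with the $a_j\in\K$ pairwise non-isomorphic. Fix $k$ and choose $x_0\colon c\to a_k$ with $c\in\C$. By~\eqref{eq:sum}, we have $\sum_j\lambda_j\sum_{x\colon c\to a_j}h_x=0$. After collecting isomorphic terms, the coefficient of $h_{x_0}$ is a positive multiple of $\lambda_k$. So $\lambda_k=0$ by~(1).
\end{proof}

\begin{remark}
Let $\C$ be locally finite and let $\K$ be its class of objects. In the proof of $(3)\Rightarrow(1)$ we may then take $y=\id_{a_1}$, and for $\chi$ any non-negative member of $V(Y)$ that is positive at $y$ and supported on monomorphisms. Fujino and Matsumoto~\cite[Theorem~2.11]{FM} assume a class of monomorphisms, containing the identities, such that an arrow out of a given object lies outside the class exactly when it factors through one of finitely many epimorphisms $q_i$. They also assume that the $q_i$ have wide pushouts. Expanding $\chi\coloneqq\prod_i(1-\w{q_i})$, which is their inclusion-exclusion argument, shows that $\chi\in V(Y)$. Their categories therefore satisfy the criterion.
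\end{remark}

\section{Homomorphism Counting for Objects of Finite Type}\label{s:counting}

We now verify the criterion in three situations, with $\K$ the class of all objects of finite type. Two lemmas are needed. The first is an elementary form of M\"obius inversion.

\begin{lemma}\label{l:triangular}
Let $X$ be a finite set, let $V\subseteq\R^X$ be a subspace, and let $U(x)$ be a set for each $x\in X$. Suppose that $V$ contains the indicator function of $\{x'\mid U(x)\subseteq U(x')\}$ for every $x\in X$. Then $V$ contains each function whose value at $x$ depends only on $U(x)$.
\end{lemma}
\begin{proof}
By downward induction on the finite poset of the sets $U(x)$, the indicator function of $\{x'\mid U(x')=U(x)\}$ belongs to $V$.
\end{proof}

A cocone with vertex $z$ on a diagram $D$ in $\C$ lifts $D$ to the slice $\C/z$. We say that $D$ has \emph{local colimits} if each such lift has a colimit. This is the case if $D$ has a colimit in $\C$.

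\begin{lemma}\label{l:local}
Let $D$ be a finite diagram in $\C$ with local colimits, and let $a_1,\dots,a_n$ be of finite type. There are finitely many cocones $\gamma_k$ on $D$, with vertices $q_k\in\C$, and positive integers $m_k$ such that
\[
\sum_k\frac1{m_k}\,|\{y\colon q_k\to a_i\mid y\gamma_k=\xi\}|=1
\]
for every $i$ and every cocone $\xi$ on $D$ with vertex $a_i$.
\end{lemma}

If $D$ has a colimit, we can take just the colimit cocone, with $m=1$, because $\C\to\ind(\C)$ preserves finite colimits. The general case is proved in Appendix~\ref{a:local}.

\begin{theorem}\label{t:main}
Suppose that $\C$ satisfies at least one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\C$ has pushouts or, more generally, every slice of $\C$ does.
\item $\C$ has coequalisers or, more generally, every slice of $\C$ does.
\item $\C$ has a proper factorisation system.
\end{enumerate}
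Then the conditions of Theorem~\ref{t:criterion} hold for the class of all objects of finite type. In particular, for all $a,b\in\ind(\C)$ of finite type,
\[
a\cong b\enspace\Longleftrightarrow\enspace h_a=h_b.
\]
\end{theorem}
\begin{proof}
Let $X$ be a sample of $c$-pointed objects.

(a) Let $f_1,f_2$ be arrows of $\C$ with domain $c$. Apply Lemma~\ref{l:local} to this span and to the codomains of the members of $X$. Let $g_k\colon c\to q_k$ be the component of $\gamma_k$ at $c$. For $x\in X$, there are $h_x(f_1)h_x(f_2)$ cocones whose component at $c$ is $x$. Summing the identity of the lemma over these cocones, we obtain
\[
\w{f_1}\cdot\w{f_2}=\sum_k\frac1{m_k}\,\w{g_k}.
\]
So condition~(2) of Theorem~\ref{t:criterion} holds.

(b) Fix $x\in X$. As $X$ is finite, there is a finite set $S\subseteq\ker x$ such that, for all $x'\in X$, we have $S\subseteq\ker x'$ if and only if $\ker x\subseteq\ker x'$. The pairs in $S$, together with their common codomain $c$, form a finite diagram. It has local colimits, obtained by iterating coequalisers in the slices. Its cocones are the arrows out of $c$ that coequalise all pairs in $S$. Let $g_k\colon c\to q_k$ be the cocones given by Lemma~\ref{l:local}. Then $\sum_k\w{g_k}/m_k$ is the indicator function of $\{x'\mid\ker x\subseteq\ker x'\}$. Condition~(3) follows from Lemma~\ref{l:triangular}.

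(c) For $x\in X$, let $U(x)$ be the set of quotients with domain $c$ through which $x$ factors. By~\ref{I2}, an epimorphism of $\C$ remains epic in $\ind(\C)$. Thus, for a quotient $e$, the function $\w e$ is the indicator of $\{x\mid e\in U(x)\}$.

Let $e_1,\dots,e_n\in U(x)$, with $n\geq 0$, and let $(u,v)\in\ker x$. By~\ref{I2}, $x$ factors through an arrow $f$ of $\C$ that factors through each $e_i$ and satisfies $fu=fv$. Write $f=me$ with $e\in\Q$ and $m\in\M$. Then $e\in U(x)$. Moreover, $e$ factors through each $e_i$ by orthogonality, and $eu=ev$ because $m$ is monic.

This has two consequences. First, $(u,v)\in\ker x$ if and only if $eu=ev$ for some $e\in U(x)$, so $U(x)$ determines $\ker x$. Second, choose an element of $U(x)\setminus U(x')$ for each $x'\in X$ for which there is one, and let $e\in U(x)$ factor through all of them. Then $\w e$ is the indicator function of $\{x'\mid U(x)\subseteq U(x')\}$. Condition~(3) again follows from Lemma~\ref{l:triangular}.
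\end{proof}

\begin{corollary}\label{c:locfin}
A locally finite category satisfying (a), (b) or (c) is right-combinatorial. In case (c) it is also left-combinatorial.
\end{corollary}

\begin{remark}
In~\cite[Theorem~5]{DJR}, pushouts and a proper factorisation system are assumed together; Corollary~\ref{c:locfin} shows that either is enough. For locally finite categories, case~(c) is the setting of Isbell's paper~\cite{Isbell}, and we claim no novelty for it. Under well-foundedness assumptions it appears in~\cite[Theorem~4.3]{Reggio} and, with linear independence, in~\cite{CCV}. Case~(b) has an additive precursor due to Auslander and Bongartz, see~\cite{Bongartz}: in an additive subcategory of a Hom-finite abelian category that is closed under kernels, an object $M$ is determined by the lengths of the modules $\hom(M,X)$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} applies to $\C=\A_\fp$ whenever $\A$ is a finitely accessible category with wide pullbacks. Indeed, for $z\in\A_\fp$ the slice $\A/z$ is complete and finitely accessible, hence locally finitely presentable. Its subcategory $\A_\fp/z$ of finitely presentable objects thus has finite colimits.
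\end{remark}

\section{Beyond Objects of Finite Type}\label{s:beyond}

Let $\D$ be any category and let $\C$ be a full subcategory of $\D$. For an arbitrary object $a\in\D$, define $h_a(c)\coloneqq|\hom_\D(c,a)|\in\N\cup\{\infty\}$ for $c\in\C$, identifying all infinite cardinals. Let $\C_a$ be the full subcategory of $\C$ on which $h_a$ is finite.

\begin{theorem}\label{t:arbitrary}
Suppose that $\C$ has finite colimits and that the inclusion $\C\to\D$ preserves them. The following statements are equivalent for all $a,b\in\D$:
\begin{enumerate}
\item $h_a=h_b$.
\item $\C_a=\C_b$, and the restrictions of $\hom_\D(-,a)$ and $\hom_\D(-,b)$ to this category are naturally isomorphic.
\end{enumerate}
In particular, if $\C$ is dense in $\D$ and $h_a$ is everywhere finite, then $a\cong b$ if and only if $h_a=h_b$.
\end{theorem}
\begin{proof}
Clearly, (2) implies (1). Assume~(1), so that $\C_a=\C_b$. A finite limit of finite sets is finite, hence $\C_a$ is closed in $\C$ under finite colimits. The two restricted presheaves send these colimits to limits. They are therefore objects of finite type of $\ind(\C_a)$ with the same counting function, and Theorem~\ref{t:main} shows that they are isomorphic. For the last assertion, recall that density means that the functor $a\mapsto\hom_\D(-,a)|_{\C}$ is full and faithful.
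\end{proof}

The last assertion is~\cite[Theorem~5.10]{Reggio} with three hypotheses removed: the factorisation system on $\D$, the closure of $\C$ under factorisations, and the separability of $a$ and $b$.

\begin{corollary}\label{c:lfp}
Let $\A$ be locally finitely presentable and put $\C\coloneqq\A_\fp$. Suppose that $a$ and $b$ are filtered colimits of objects of $\C_a$ and $\C_b$, respectively; for example, they may be of finite type. Then $a\cong b$ if and only if $h_a=h_b$.
\end{corollary}
\begin{proof}
As the objects of $\C_a$ are finitely presentable, a filtered diagram in $\C_a$ with colimit $a$ is final in $\C_a\down a$. So $a$ is the colimit of $\C_a\down a\to\A$, and likewise for $b$. If $h_a=h_b$, these two diagrams are isomorphic by Theorem~\ref{t:arbitrary}.
\end{proof}

This improves~\cite[Theorem~5.12]{Reggio} in two ways. The test objects are finitely presentable rather than finitely generated, and $a,b$ need not be of finite type. For instance, the corollary applies to the Abelian group $\mathbb Q/\mathbb Z$, and to all algebraic extensions of $\mathbb Q$ in the category of commutative rings.

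\section{Realising Counting Functions}\label{s:realisation}

In this section $\C$ is a small category with finite colimits. Its initial object is denoted by $0$, and the coproduct of $n$ copies of $d$ by $n\cdot d$.

\begin{definition}
Let $\phi$ be a real-valued, isomorphism invariant function on the objects of $\C$. It is \emph{multiplicative} if $\phi(0)=1$ and $\phi(c+d)=\phi(c)\phi(d)$ for all $c,d$. It is \emph{reflection positive} if, for every finite family of arrows $f_i\colon c\to d_i$ with a common domain, the \emph{connection matrix}
\[
\big(\phi(d_i+_cd_j)\big)_{i,j}
\]
is positive semidefinite.
\end{definition}

If $a$ is of finite type, then $h_a$ is multiplicative. It is also reflection positive, because
\begin{equation}\label{eq:gram}
h_a(d_i+_cd_j)=\sum_{x\colon c\to a}h_x(f_i)\,h_x(f_j).
\end{equation}
We shall prove the converse. Until Theorem~\ref{t:realisation}, we fix a multiplicative, reflection positive function $\phi$.

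The use of algebras of pointed objects and of their idempotents comes from~\cite{FLS,LS}. Deducing integrality from the positivity of falling factorials is also a known device, cf.~\cite{Schrijver}. Since $\C$ need not be locally finite or have a factorisation system, we cannot look for the representing object inside $\C$. Instead we extract from $\phi$ a polyadic finite set, in the sense of~\cite{Reggio}, and build an ind-object from it.

\subsection{The polyadic set of a positive function}
For $c\in\C$, let $R_c$ be the real vector space with basis the isomorphism classes $[f]$ of objects of the coslice $c/\C$. Pushout makes $R_c$ a commutative algebra with unit $[\id_c]$. Let $\tau_c\colon R_c\to\R$ be the linear map sending $[f\colon c\to d]$ to $\phi(d)$.

An arrow $u\colon c\to d$ induces an algebra homomorphism $u_!\colon R_c\to R_d$, by pushout along $u$, and this is functorial in $u$. It also induces a linear map $u^*\colon R_d\to R_c$, given by $[g]\mapsto[gu]$. By pasting pushouts we get
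\begin{equation}\label{eq:adj}
\tau_d\big(u_!(p)\,q\big)=\tau_c\big(p\,u^*(q)\big).
\end{equation}
Similarly, if $i_k\colon d_k\to e$ ($k=1,2$) is the pushout of a span $f_k\colon c\to d_k$, then
\begin{equation}\label{eq:BC}
\tau_e\big((i_1)_!(p_1)\,(i_2)_!(p_2)\big)=\tau_c\big(f_1^*(p_1)\,f_2^*(p_2)\big).
\end{equation}
(For $p_k=[d_k\to m_k]$, both sides equal $\phi(m_1+_cm_2)$.)

The bilinear form $\langle p,q\rangle\coloneqq\tau_c(pq)$ is positive semidefinite, and its radical is an ideal. The quotient $A_c$ is thus a commutative algebra with an inner product, and $\tau_c=\langle-,1\rangle$ descends to it. By~\eqref{eq:adj}, $u_!$ and $u^*$ descend to adjoint maps between $A_c$ and $A_d$.

Let $\nabla\colon c+c\to c$ be the codiagonal and put $\delta_c\coloneqq[\nabla]=\nabla^*(1)\in A_{c+c}$. Since $\nabla$ is epic, $\delta_c$ is idempotent.

\begin{lemma}\label{l:dim}
$\dim A_c\leq\phi(c)$ for all $c\in\C$.
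\end{lemma}
\begin{proof}
Let $i_1,i_2\colon c\to c+c$ be the coprojections and write $p\otimes q\coloneqq(i_1)_!(p)\,(i_2)_!(q)$. Multiplicativity gives $\tau_{c+c}(p\otimes q)=\tau_c(p)\tau_c(q)$, and so
\[
\langle p\otimes q,\,p'\otimes q'\rangle=\langle p,p'\rangle\langle q,q'\rangle.
\]
By~\eqref{eq:adj}, we have $\langle p\otimes q,\delta_c\rangle=\tau_c(\nabla_!(p\otimes q))=\langle p,q\rangle$. Now let $p_1,\dots,p_n$ be orthonormal in $A_c$. The elements $p_j\otimes p_j$ are orthonormal, and each has inner product $1$ with $\delta_c$. Bessel's inequality yields $n\leq\langle\delta_c,\delta_c\rangle=\phi(c)$.
\end{proof}

The multiplication operators on $A_c$ commute and are self-adjoint, so they are simultaneously diagonalisable. Hence $A_c$ is the algebra of all real functions on the finite, possibly empty, set $P(c)$ of its unital homomorphisms to $\R$. Write $1_t$ for the indicator function of $t\in P(c)$, and put $w(t)\coloneqq\tau_c(1_t)=\langle1_t,1_t\rangle>0$.

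For $u\colon c\to d$ and $t\in P(d)$, let $tu\coloneqq t\circ u_!\in P(c)$. This makes $P$ a presheaf, and $u_!(p)(t)=p(tu)$. Adjointness gives
\begin{equation}\label{eq:push}
u^*(1_t)=\frac{w(t)}{w(tu)}\,1_{tu}.
\end{equation}
In particular, the support of $[u]=u^*(1)$ is the image of $P(u)$. Being idempotent, $\delta_c$ is therefore the indicator function of the image of $P(\nabla)$.

\begin{lemma}\label{l:amalg}
The set $P(0)$ is a singleton, and $P$ has the amalgamation property: if $i_k\colon d_k\to e$ is the pushout of $f_k\colon c\to d_k$, and $t_k\in P(d_k)$ satisfy $t_1f_1=t_2f_2$, then there is $t\in P(e)$ with $ti_1=t_1$ and $ti_2=t_2$.
\end{lemma}
\begin{proof}
We have $\dim A_0\leq1$ by Lemma~\ref{l:dim}, and $A_0\neq0$ because $\tau_0(1)=1$. Next, put $s\coloneqq t_1f_1$. By~\eqref{eq:BC} and~\eqref{eq:push},
\[
\tau_e\big((i_1)_!(1_{t_1})\,(i_2)_!(1_{t_2})\big)=\frac{w(t_1)w(t_2)}{w(s)}>0.
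\]
The argument of $\tau_e$ is the indicator function of the set of the required elements $t$, so this set is non-empty.
\end{proof}

\subsection{Construction of the object}
Let $t\in P(z)$. An \emph{extension} of $t$ is a pair $(q,t')$ with $q\colon z\to z'$, $t'\in P(z')$ and $t'q=t$. For arrows $u,v\colon d\to z$, let $[u,v]\colon d+d\to z$ be their copairing, and write $u\sim_tv$ if $t[u,v]$ lies in the image of $P(\nabla)$.

\begin{lemma}\label{l:sim}
The following statements hold:
\begin{enumerate}[label=(\alph*)]
\item If $(q,t')$ extends $t$, then $u\sim_tv$ if and only if $qu\sim_{t'}qv$.
\item $u\sim_tv$ if and only if $qu=qv$ for some extension $(q,t')$ of $t$.
\item $\sim_t$ is an equivalence relation, stable under precomposition.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~(a) holds because $t'[qu,qv]=t[u,v]$. For~(b), if $qu=qv$ then $t[u,v]=(t'qu)\nabla$. Conversely, if $t[u,v]=s\nabla$, amalgamate $t$ and $s$ over the pushout of $[u,v]$ and $\nabla$. The resulting extension of $t$ satisfies $qu=qv$.

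In~(c), everything but transitivity is immediate from~(b). Suppose that $u\sim_tv\sim_tv'$, and choose an extension with $qu=qv$. By~(a) we have $qu=qv\sim_{t'}qv'$, and so $u\sim_tv'$.
\end{proof}

\begin{lemma}\label{l:integer}
Let $d\in\C$. Then $\phi(d)\in\N$, and the following statements hold:
\begin{enumerate}[label=(\alph*)]
\item There is $t\in P(\phi(d)\cdot d)$ for which the coprojections are pairwise $\sim_t$-inequivalent.
\item For all $z\in\C$ and $t\in P(z)$, the relation $\sim_t$ has at most $\phi(d)$ classes on $\hom(d,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota_1,\dots,\iota_n$ be the coprojections of $n\cdot d$. The element $\delta_{ij}\coloneqq[\iota_i,\iota_j]_!(\delta_d)$ is the indicator function of $\{t\mid\iota_i\sim_t\iota_j\}$. Hence $\epsilon_n\coloneqq\prod_{i<j}(1-\delta_{ij})$ is the indicator function of those $t\in P(n\cdot d)$ for which the coprojections are pairwise inequivalent.

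Let $E$ be a set of pairs $i<j$, and let $\kappa(E)$ be the number of connected components of the graph on $\{1,\dots,n\}$ with edge set $E$. The functor $n\mapsto n\cdot d$ from finite sets to $\C$ preserves finite colimits. So $\prod_{(i,j)\in E}\delta_{ij}$ is the class of an arrow $n\cdot d\to\kappa(E)\cdot d$. Therefore
\[
\tau_{n\cdot d}(\epsilon_n)=\sum_E(-1)^{|E|}\phi(d)^{\kappa(E)}=\phi(d)\,(\phi(d)-1)\cdots(\phi(d)-n+1),
\]
by the inclusion-exclusion formula for the chromatic polynomial of the complete graph.

The left-hand side is non-negative for all $n$, which forces $\phi(d)\in\N$. It vanishes precisely when $\epsilon_n=0$, so $\epsilon_n\neq0$ if and only if $n\leq\phi(d)$. This gives~(a). For~(b), let $u_1,\dots,u_n\colon d\to z$ be pairwise inequivalent. Then $\epsilon_n(t[u_1,\dots,u_n])=1$ by Lemma~\ref{l:sim}(a), and so $n\leq\phi(d)$.
\end{proof}

We can now prove the classification.

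\begin{theorem}\label{t:realisation}
Let $\C$ be a small category with finite colimits. The assignment $a\mapsto h_a$ is a bijection from the isomorphism classes of objects of finite type in $\ind(\C)$ to the multiplicative, reflection positive functions on $\C$.
\end{theorem}
\begin{proof}
Injectivity follows from Theorem~\ref{t:main}. For surjectivity, let $\phi$ and $P$ be as above, and put $F(d)\coloneqq\{1,\dots,\phi(d)\}$. It suffices to make $F$ into a presheaf that sends finite colimits to limits.

For a finite set $S$ of objects of $\C$, let
\[
z_S\coloneqq\coprod_{d\in S}\phi(d)\cdot d,
\]
with coprojections $\iota_{d,j}$ for $d\in S$ and $j\in F(d)$. Let $T_S$ be the set of those $t\in P(z_S)$ such that, for each $d\in S$, the arrows $\iota_{d,j}$ are pairwise $\sim_t$-inequivalent. This finite set is non-empty: amalgamate over $0$ the elements given by Lemma~\ref{l:integer}(a), and use Lemma~\ref{l:sim}(a). By the latter lemma, restriction along $z_S\to z_{S'}$ maps $T_{S'}$ into $T_S$ whenever $S\subseteq S'$. We may thus choose a compatible family of elements $t_S\in T_S$. Lemmas~\ref{l:sim}(a) and~\ref{l:integer}(b) give the following property:
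\begin{itemize}
\item[$(*)$] If $d\in S$ and $(q\colon z_S\to z',t')$ extends $t_S$, then each arrow $d\to z'$ is $\sim_{t'}$-equivalent to exactly one of the arrows $q\iota_{d,j}$.
\end{itemize}

Given $u\colon d\to c$ and $j\in F(c)$, choose $S$ containing $c$ and $d$. Using $(*)$, define $ju\in F(d)$ by
\[
\iota_{c,j}\,u\sim_{t_S}\iota_{d,ju}.
\]
This is independent of $S$ by Lemma~\ref{l:sim}(a), and functorial by Lemma~\ref{l:sim}(c). So $F$ is a presheaf, and $F(0)$ is a singleton.

It remains to consider a pushout $i_k\colon d_k\to e$ of a span $f_k\colon c\to d_k$. We must show that
\[
F(e)\to F(d_1)\times_{F(c)}F(d_2)
\]
is bijective. Let $S$ contain all four objects.

For surjectivity, let $j_k\in F(d_k)$ satisfy $j_1f_1=j_2f_2$. Then $\iota_{d_1,j_1}f_1\sim_{t_S}\iota_{d_2,j_2}f_2$. By Lemma~\ref{l:sim}(b), some extension $(q\colon z_S\to z',t')$ makes these two arrows equal. So there is $v\colon e\to z'$ with $vi_k=q\iota_{d_k,j_k}$ for $k=1,2$. By~$(*)$, we have $v\sim_{t'}q\iota_{e,j}$ for some $j\in F(e)$. Precomposing with $i_k$ and applying Lemma~\ref{l:sim}(a), we get $\iota_{e,j}i_k\sim_{t_S}\iota_{d_k,j_k}$. That is, $ji_k=j_k$.

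For injectivity, let $j,j'\in F(e)$ satisfy $ji_k=j'i_k$ for $k=1,2$. Then $\iota_{e,j}i_k\sim_{t_S}\iota_{e,j'}i_k$. Using Lemma~\ref{l:sim}(a),(b) for $k=1$ and then for $k=2$, we find a single extension $(q,t')$ such that $q\iota_{e,j}i_k=q\iota_{e,j'}i_k$ for both values of $k$. As $i_1$ and $i_2$ are jointly epic, $q\iota_{e,j}=q\iota_{e,j'}$. Hence $\iota_{e,j}\sim_{t_S}\iota_{e,j'}$, and so $j=j'$.
\end{proof}

\begin{remark}
Lov\'asz and Schrijver~\cite{LS} use the same conditions, in dual form, to characterise the counting functions of the objects of a locally finite category satisfying further axioms, among them the existence of epi-mono factorisations. In Theorem~\ref{t:realisation} only finite colimits are required, and the representing object is in general an ind-object.

Note also that, by~\eqref{eq:gram} and Theorem~\ref{t:main}, the largest rank of a connection matrix of $h_a$ at $c$ is the number of $\Aut(a)$-orbits on $\hom(c,a)$. For graphs, a result of this kind is due to Lov\'asz~\cite{Lovasz2006}.
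\end{remark}

\section{Examples}\label{s:examples}

\subsection{Groups and rings}
All functions in this subsection are understood to be isomorphism invariant. In a finitary variety of algebras, the objects of finite type are the finite algebras, as one sees by mapping out of the free algebra on one generator. Theorem~\ref{t:realisation} therefore specialises as follows.

\begin{corollary}
A real-valued function $\phi$ on finitely presented groups has the form $\Gamma\mapsto|\hom(\Gamma,K)|$ for a finite group $K$ if, and only if, $\phi(1)=1$, $\phi(\Gamma*\Gamma')=\phi(\Gamma)\phi(\Gamma')$, and the matrix $(\phi(\Gamma_i*_\Gamma\Gamma_j))$ is positive semidefinite for every finite family of homomorphisms $\Gamma\to\Gamma_i$.
\end{corollary}

Here $*_\Gamma$ denotes the pushout. With tensor products as pushouts, we likewise obtain a characterisation of the functions on finitely generated commutative rings that count the points over a fixed finite commutative ring.

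\subsection{Profinite groups}
Let $\C$ be the opposite of the category of finite groups. Then $\ind(\C)$ is dual to the category of profinite groups. The objects of finite type are the \emph{small} profinite groups, i.e.\ those with finitely many continuous homomorphisms to each finite group.

\begin{corollary}
A real-valued, isomorphism invariant function $\phi$ on finite groups counts the continuous homomorphisms from some small profinite group if, and only if, $\phi(1)=1$, $\phi(K\times K')=\phi(K)\phi(K')$, and the matrix $(\phi(K_i\times_KK_j))$ is positive semidefinite for every finite family of homomorphisms $K_i\to K$. The profinite group is then unique up to isomorphism.
\end{corollary}

The uniqueness assertion is already contained in~\cite[Corollary~5.14]{Reggio}.

\subsection{Counterexamples}
We conclude by examining the hypotheses of Theorem~\ref{t:main}.

\begin{example}
Some finiteness is needed, even if infinite cardinals are distinguished. The Abelian groups $\mathbb Q$ and $\mathbb Q^2$ each receive one morphism from any finite Abelian group, and $\aleph_0$ morphisms from any other finitely generated one.
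\end{example}

\begin{example}\label{ex:E0}
Coproducts cannot replace pushouts. Let $\E_0$ be the additive $\mathbb F_2$-linear category whose objects are the finite direct sums of two objects $a$ and $b$, where
\[
\hom(a,a)=\hom(b,b)=\mathbb F_2,\quad\hom(a,b)=\mathbb F_2s,\quad\hom(b,a)=\mathbb F_2t,
\]
and $st=0$, $ts=0$. It is locally finite, has finite products and coproducts, and its idempotents split. However, $h_a=h_b$ and $a\not\cong b$.
\end{example}

\begin{example}
Orthogonality cannot be omitted from condition~(c). Consider a category with a zero object and six further objects $a,b,p_1,p_2,p_1',p_2'$. For $i=1,2$, take arrows
\[
e_i\colon a\to p_i,\qquad m_i\colon p_i\to a,\qquad n_i\colon p_i\to b,
\]
and non-zero composites $m_1e_1=m_2e_2$ and $n_1e_1\neq n_2e_2$. Take a second copy of these data, with $a$ and $b$ interchanged and $p_i'$ in place of $p_i$. The only other arrows are identities and zero arrows, and all other composites of two non-identity arrows are zero. Composition is associative, since any composite of three non-identity arrows vanishes.

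Each $e_i$ is epic, and each $m_i$ and $n_i$ is monic. So every arrow is an epimorphism followed by a monomorphism. The functions $h_a$ and $h_b$ both take the value $3$ at $a$ and $b$, the value $2$ at each $p_i$ and $p_i'$, and the value $1$ at the zero object. Yet $a\not\cong b$.
\end{example}

Nor can colimits be traded for limits. The next result is proved in Appendix~\ref{a:limits}.

\begin{proposition}\label{p:limits}
There is a locally finite additive category $\E$ with finite limits that is not right-combinatorial.
\end{proposition}

By Corollary~\ref{c:locfin}, $\E$ is left-combinatorial and has no proper factorisation system. So the left and right notions differ even for finitely complete categories. Moreover, $\E^\op$ has finite colimits and is right-combinatorial, although no theorem that assumes a proper factorisation system on it can be applied.

\begin{remark}
Theorem~\ref{t:criterion} characterises the pointed form of the counting theorem. It does not characterise right-combinatorial categories, and we offer no such characterisation. For instance, any finite monoid is right-combinatorial as a one-object category. But in the monoid $\{1,t,t^2,t^3\}$ with $t^4=t^2$, the four pointed objects are pairwise non-isomorphic and satisfy $h_1-h_t+h_{t^2}-h_{t^3}=0$.
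\end{remark}

\appendix

\section{Local Colimits}\label{a:local}

The argument below is the usual passage from colimits in slices to polycolimits.

\begin{proof}[Proof of Lemma~\ref{l:local}]
Let $\ZZ$ be the category of cocones on $D$ with vertex in $\C$. By assumption, every slice of $\ZZ$ has an initial object. Call $\gamma\in\ZZ$ \emph{primitive} if each morphism of $\ZZ$ with codomain $\gamma$ has exactly one section. We make two observations.
\begin{enumerate}[label=(\roman*)]
\item If $i\colon\gamma\to\zeta$ is initial in $\ZZ/\zeta$, then $\gamma$ is primitive. Indeed, given $t\colon\gamma'\to\gamma$, there is exactly one $s\colon\gamma\to\gamma'$ with $its=i$, and by initiality this equation is equivalent to $ts=\id$.
\item If $\gamma$ is primitive, then every $g\colon\gamma\to\zeta$ is initial in $\ZZ/\zeta$. Indeed, let $i$ be initial, write $i=gt$, and let $s$ be the section of $t$. Then $ist=gtst=i$, so $st=\id$ and $t$ is invertible.
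\end{enumerate}

Let $\xi$ be a cocone on $D$ with vertex $a\in\{a_1,\dots,a_n\}$. By~\ref{I2} and~(i), we have $\xi=y\gamma$ for some primitive $\gamma$. Suppose that also $\xi=y'\gamma'$ with $\gamma'$ primitive. By~\ref{I2}, we can write $y=wg$ and $y'=wg'$, where $g,g'$ are arrows of $\C$ with $g\gamma=g'\gamma'$. By~(ii), there is an isomorphism $\theta\colon\gamma\to\gamma'$ with $g'\theta=g$, and so $y'\theta=y$. Further, if $\theta\in\Aut(\gamma)$ satisfies $y\theta=y$, then~\ref{I2} gives a factorisation $y=wg$ with $g\theta=g$. Hence $\theta=\id$ by~(ii).

Thus, up to isomorphism, $\xi$ factors through exactly one primitive cocone $\gamma$, and $\Aut(\gamma)$ acts freely and transitively on the finite set $\{y\mid y\gamma=\xi\}$. There are only finitely many cocones $\xi$ to consider, because $D$ is finite and the $a_i$ are of finite type. Let the $\gamma_k$ represent the isomorphism classes of primitive cocones that occur, and put $m_k\coloneqq|\Aut(\gamma_k)|$.
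\end{proof}

\section{A Counterexample with Finite Limits}\label{a:limits}

In this appendix, categories and functors are $\mathbb F_2$-linear, and categories are additive and countable. Call such a category \emph{finite} if its hom-sets are finite, its idempotents split, and it has finitely many indecomposable objects up to isomorphism. The Krull--Schmidt theorem then holds.

For a finite category containing the category $\E_0$ of Example~\ref{ex:E0} as a full subcategory, define
\[
\Delta(z)\coloneqq\dim\hom(z,a)-\dim\hom(z,b).
\]
Call the category \emph{balanced} if $\Delta=0$. Note that $\E_0$ is balanced.

\begin{lemma}\label{l:step}
Let $g$ be an arrow of a balanced category $\E$. Then $\E$ is a full subcategory of a balanced category $\E''$ in which $g$ has a kernel, and the inclusion preserves all kernels that exist in $\E$.
\end{lemma}
\begin{proof}
Embed $\E$ into its category of linear presheaves, and let $K$ be the kernel of $g$ there. Let $\E'$ be the full subcategory of direct summands of finite sums of $K$ and objects of $\E$; up to equivalence, we take it to be countable. Then $\E'$ is finite, $g$ has a kernel in $\E'$, and $\E\to\E'$ preserves kernels. It remains to restore the balance.

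Let $z_1,\dots,z_r$ represent the indecomposables of $\E'$ that are not isomorphic to objects of $\E$. The contravariant functor
\[
S_i(w)\coloneqq\hom(w,z_i)/\rad(w,z_i)
\]
vanishes on all indecomposables not isomorphic to $z_i$. The number $n_i\coloneqq\dim S_i(z_i)$ is the dimension of the unique simple module over the local algebra $\hom(z_i,z_i)$. Since $\hom(z_i,a)$ and $\hom(z_i,b)$ are modules over this algebra, $n_i$ divides $\Delta(z_i)$.

Next, consider the covariant functors on $\E'$ given by
\[
L^+(z)\coloneqq\{y\colon b\to z\mid ys=0\},\qquad L^-(z)\coloneqq\{y\colon a\to z\mid yt=0\}.
\]
They are kernels of maps between representable functors, so they preserve kernels. Moreover, $\dim L^\pm(a)-\dim L^\pm(b)=\pm1$. Let $L_i$ be the direct sum of $|\Delta(z_i)|/n_i$ copies of $L^-$ if $\Delta(z_i)\geq0$, and of $L^+$ otherwise. Define a bimodule over $\E'$ by
\[
B(w,z)\coloneqq\bigoplus_iS_i(w)\otimes L_i(z).
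\]
Let $\E''$ have the same objects as $\E'$, with
\[
\hom_{\E''}(w,z)\coloneqq\hom_{\E'}(w,z)\oplus B(w,z),\qquad(f',\beta')(f,\beta)\coloneqq(f'f,\,f'\beta+\beta'f).
\]

As $B$ is a square-zero ideal of $\E''$, the indecomposables of $\E'$ still have local endomorphism algebras, and so $\E''$ is finite. Since $B(w,-)=0$ for $w\in\E$, the category $\E$ is a full subcategory of $\E''$, and $\Delta$ still vanishes on it. The new value of $\Delta$ at $z_i$ is
\[
\Delta(z_i)+n_i\big(\dim L_i(a)-\dim L_i(b)\big)=0.
\]
Hence $\E''$ is balanced. Finally, each functor $B(w,-)$ preserves kernels, so every kernel in $\E'$ remains a kernel in $\E''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:limits}]
Iterating Lemma~\ref{l:step}, we obtain a chain $\E_0\subseteq\E_1\subseteq\cdots$ of balanced categories and full, kernel-preserving inclusions. Each $\E_n$ is countable, so by a diagonal enumeration we can arrange that every arrow acquires a kernel at some stage. The union $\E$ is locally finite and additive, and it has kernels, hence all finite limits. We have $h_a=h_b$ because each $\E_n$ is balanced, and $a\not\cong b$ because $\E_0$ is a full subcategory of $\E$.
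\end{proof}

\end{document}
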